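# Clifford's theorem for semistable sheaves in every rank and dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the number of sections of a semistable sheaf in terms of its rank and slope. The first bound is explicit and holds on every normal projective variety in every characteristic. It removes the rank-dependent shift from the Le Potier–Simpson–Langer estimate, and it is sharp at all nonnegative integer slopes on projective spaces and normal hypersurfaces. The second bound holds on a class of complex manifolds that includes those of Picard number one and all complete intersections. It says that h⁰/rank is at most the Hilbert polynomial evaluated at the slope, up to an error that decays faster than every power of the slope, uniformly in the rank.

## 1. Introduction

Let X be a normal projective variety of dimension n ≥ 1 over an algebraically closed field, and let H be ample. For a torsion-free sheaf E of rank r > 0 put

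$$\deg E=\frac{c_1(E)\cdot H^{n-1}}{H^n},\qquad \mu(E)=\frac{\deg E}{r}.$$

Thus 𝒪(m) has slope m. Semistable means slope semistable, and μ_max(E) is the largest slope of a nonzero subsheaf. The first question of Brill–Noether theory is how large h⁰(E) can be when the rank and slope of a semistable E are given. Set

$$\psi_n(x)=\binom{x+n}{n}\ \ (x\ge -1),\qquad \psi_n(x)=0\ \ (x\le -1).$$

### Previous results

On curves one has Clifford's theorem and its extension to semistable bundles [BGN, Theorem 2.1]. Choi and Chung [CC] found the sharp bound for pure one-dimensional sheaves.

For surfaces, write μ_max(E) = k+t with k ∈ ℤ≥0 and 0 ≤ t < 1. Coskun, Huizenga and Raha [CHR] proved

$$h^0(E)\le r(k+1)(k+2+2t)/2\quad\text{on }\mathbb P^2,$$

and Raha [Ra] proved

$$h^0(E)\le r(k+1)(k+1+2t)\quad\text{on }\mathbb P^1\times\mathbb P^1.$$

Both papers classify the extremal sheaves.

The general result is the Le Potier–Simpson estimate [HL, §3.3]. In Langer's improved form [La2, Theorem 3.3], for H very ample and μ_max(E) ≥ 0, it reads

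$$h^0(E)\le rH^n\,\psi_n\Big(\mu_{\max}(E)+\sum_{i=2}^r\frac1i\Big).\tag{1}$$

For a fixed slope, this bound on h⁰(E)/r tends to infinity with r.

### New results

Theorems A and B hold in every characteristic.

**Theorem A.** Let X ⊂ ℙ^M be a normal variety of dimension n, degree d and sectional genus g. Put $\delta=(d+g-1)/\binom d2$, with δ = 0 if d = 1. Every torsion-free sheaf E of rank r with μ_max(E) ≤ μ satisfies

$$h^0(E)\le r\sum_{i=0}^{d-1}\psi_n(\mu-i\delta).$$

In particular, the harmonic sum in (1) can be deleted. Let P(m) = χ(𝒪_X(m)) be the Hilbert polynomial. For large μ the bound of Theorem A is r(P(μ)+O(μ^{n−2})). So its first two terms are optimal on every X.

**Theorem B.** Let μ = k+t with k ∈ ℤ≥0 and 0 ≤ t < 1. In parts 1–3, E is torsion-free of rank r.

1. On ℙⁿ, if μ_max(E) ≤ μ, then
$$h^0(E)\le rB_n(\mu),\qquad B_n(\mu)=\binom{n+k}{n}\frac{n+k+1}{n+k+1-nt}.$$
Some semistable bundle attains this bound whenever nμ is an integer. For t = 0, equality holds only for E ≅ 𝒪(k)^r.

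2. On a normal hypersurface X ⊂ ℙ^{n+1} with n ≥ 2, if μ_max(E) ≤ k, then
$$h^0(E)\le r\,h^0(\mathcal O_X(k)),$$
with equality only for E ≅ 𝒪_X(k)^r.

3. On a smooth quadric of dimension n ≥ 2, if E is semistable of slope μ, then
$$h^0(E)\le r\binom{n+k}{n}\min\Big\{\frac{2k+n}{k+n-nt},\ \frac{2k+n+2}{k+n+1-nt}\Big\}.$$
For t = 1/2, equality holds exactly when E(−k) is Ulrich. Over ℂ this means that E(−k) is a direct sum of spinor bundles [Be].

4. Let F be a pure n-dimensional sheaf on ℙ^M, and write
$$\chi(F(m))=e\binom{m+n}{n}+e\,\nu(F)\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).$$
If ν(F′) ≤ ν(F) for all nonzero F′ ⊂ F, then
$$h^0(F)\le\sum_{i=0}^{e-1}\psi_n\Big(\nu(F)+\frac{e-1}2-i\Big).$$
Equality holds for 𝒪_X(m) on an integral hypersurface X ⊂ ℙ^{n+1} of degree e.

Even for n = 2, parts 1 and 3 strictly improve the bounds of [CHR] and [Ra] for semistable sheaves when 0 < t < 1/2. Those bounds remain better when t > 1/2.

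The last theorem goes from two terms to all orders. Consider the following condition on a smooth complex polarized variety:

**(T)** For 0 ≤ j ≤ n−1, the class td_j(X)·H^{n−1−j} ∈ H^{2n−2}(X,ℝ) is a multiple of H^{n−1}.

It holds when X has Picard number one, by hard Lefschetz and the Lefschetz (1,1)-theorem. It also holds for complete intersections, for abelian varieties, and for surfaces with K_X numerically proportional to H. These last include K3 surfaces and anticanonically polarized del Pezzo surfaces.

**Theorem C.** Let (X,H) be a smooth complex polarized variety of dimension n ≥ 2 satisfying (T). For every A > 0 there is a constant C = C(X,H,A) such that

$$h^0(E)\le \operatorname{rk}(E)\,\big(P(m)+Cm^{-A}\big)$$

for all real m ≥ 1 and all torsion-free E with μ_max(E) ≤ m.

The sheaves 𝒪(m)^r show that every coefficient of P is optimal. Since h⁰ is an integer, applying the theorem with A+1 gives an exact answer.

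**Corollary.** Under the same hypotheses, fix A. For all sufficiently large integers m and all r ≤ m^A, the maximum of h⁰ over semistable sheaves of rank r and slope m is exactly r·h⁰(𝒪_X(m)).

We do not determine the optimal bound at every fractional slope. We also do not know whether the error term in Theorem C can be dropped for large m.

The jet filtration in §2 is a form of the classical Wronskian argument. For line bundles on Fano manifolds it appears in Lyu–Zhang [LZ], who trace it to work of Ran. Studying a sheaf through a linear projection goes back to Le Potier and Simpson, and the gap argument for B(4) is used for curves in [CC]. The main new ingredients are Proposition 4, on Harder–Narasimhan slopes under projection, and Proposition 6, a mean value inequality on X×X.

## 2. Projective space

We use two standard facts.

**(F1)** Pullback by a finite separable morphism of normal varieties, modulo torsion and with the pulled-back polarization, preserves μ_max. This is Galois descent of the maximal destabilizing subsheaf, as in [HL, Lemma 3.2.2].

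**(F2)** On ℙⁿ, tensor products of semistable sheaves are semistable modulo torsion. In positive characteristic, semistable sheaves on ℙⁿ are strongly semistable [MR], and strong semistability is preserved by tensor products [RR; La1, §6].

The cotangent bundle Ω of ℙⁿ is an irreducible homogeneous bundle. It is therefore semistable, of slope −λ with λ = (n+1)/n. Its symmetric power Sym^jΩ is a quotient of Ω^{⊗j} with the same slope, so it is semistable too. Hence

$$\mu_{\max}(E\otimes\operatorname{Sym}^j\Omega)\le\mu_{\max}(E)-j\lambda.\tag{2}$$

**Lemma 1.** On a normal X, if μ_max(E) ≤ 0 then h⁰(E) ≤ r, with equality only for E ≅ 𝒪^r.

*Proof.* Let S ⊂ E be the subsheaf generated by the sections, and let s be its rank. Then s general sections give an inclusion 𝒪^s ⊂ S. As deg S ≤ 0, it is an isomorphism in codimension one. Thus S ⊂ S^{∨∨} = 𝒪^s, so S = 𝒪^s and h⁰(E) = s. If s = r, apply the same argument to 𝒪^r ⊂ E. ∎

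**Proof of B(1).** Let V = H⁰(E) and N = dim V. We work on the locally free locus of E. Its complement has codimension at least two, so degrees are unaffected.

Let M₀ = V⊗𝒪. For j ≥ 1, let M_j be the kernel of the jet map from V⊗𝒪 to the principal parts 𝒫^{j−1}(E). For large j this map is injective at a point, so M_j = 0. The quotient G_j = M_j/M_{j+1} embeds in E⊗Sym^jΩ. Its rank g_j is therefore at most $r\binom{n+j-1}{n-1}$. Also Σg_j = N, and (2) gives

$$0=\sum_j\deg G_j\le\sum_j g_j(\mu-j\lambda).$$

Consequently

$$N\big((k+1)\lambda-\mu\big)\le\lambda\sum_j(k+1-j)g_j\le r\lambda\sum_{j=0}^k(k+1-j)\binom{n+j-1}{n-1}=r\lambda\binom{n+k+1}{n+1}.$$

Since (k+1)λ−μ = (n+k+1−nt)/n, this says N ≤ rB_n(μ).

For sharpness take E = Λ^j(T(−1))⊗𝒪(k) with 0 ≤ j < n, where T is the tangent bundle. It is semistable by (F2), of slope k+j/n and rank $\binom nj$. Bott's formula gives

$$h^0(E)=\binom{n+k+1}{j}\binom{n+k-j}{k}=\binom nj B_n(k+j/n).$$

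Now suppose that t = 0 and equality holds. Then G₀,…,G_k have full rank and μ(G₀) = k. So μ(E) = k, and V generates k-jets at a general point. Every summand of E on a general line therefore has degree at least k, hence exactly k. This settles n = 1.

For n ≥ 2, the restriction of E to a general hyperplane L is torsion-free with the same generic splitting type. Thus μ_max(E|_L) ≤ k. If k ≥ 1, the bound on L gives

$$h^0(E(-1))\ge r\binom{n+k}{n}-r\binom{n+k-1}{n-1}=r\binom{n+k-1}{n}.$$

So E(−1) is extremal too. By induction on k and Lemma 1, E(−k) ≅ 𝒪^r. ∎

Put B_n(x) = 0 for x < 0. On [k,k+1], the function log B_n is convex and log ψ_n is concave, and they agree at the endpoints. Hence B_n ≤ ψ_n.

For a torsion-free sheaf W on ℙⁿ, list the slopes x₁ ≥ x₂ ≥ … of its Harder–Narasimhan factors, each repeated according to the rank of the factor. Applying B(1) to the factors gives

$$h^0(W)\le\sum_aB_n(x_a)\le\sum_a\psi_n(x_a).\tag{3}$$

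For finite lists write x ≺ y if Σ(x_a−c)₊ ≤ Σ(y_a−c)₊ for all real c. We have ψ_n(x) = ∫(x−c)₊ ψ_n″(dc), where ψ_n″ is a nonnegative measure. Therefore

$$x\prec y\ \Longrightarrow\ \sum\psi_n(x_a)\le\sum\psi_n(y_a).\tag{4}$$

For n ≥ 2 this measure has positive density on (−1,∞). Equality in (4) then forces Σ(x_a−c)₊ = Σ(y_a−c)₊ for all c > −1.

## 3. Slopes under a general projection

Let X ⊂ ℙ^M be normal of degree d ≥ 2.

**Lemma 2.** A general linear projection π = (s₀:…:s_n): X → ℙⁿ is finite and generically étale. Moreover dπ has rank at least n−1 outside a subset of codimension two.

*Proof.* A general center misses X, which gives finiteness. Linear forms generate 1-jets at smooth points. So at a fixed smooth point, corank at least 1 imposes one condition on the s_i, and corank at least 2 imposes four. The claims follow by counting dimensions, since X is smooth in codimension one. ∎

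Let ℓ be the line s₂ = … = s_n = 0. For general π, the preimage C = π⁻¹(ℓ) is a smooth irreducible curve of genus g inside the smooth locus of X. Restricting π_*𝒪_X to ℓ and computing χ(𝒪_C) gives

$$\deg\pi_*\mathcal O_X=1-g-d.\tag{5}$$

The next lemma is classical.

**Lemma 3.** We may choose π so that, in addition, its monodromy group is doubly transitive.

*Proof.* Fix C. The triples (x,y,L), with x ≠ y in C and L a hyperplane containing both, form an irreducible variety. It dominates the dual of ℙ^M. By Bertini's irreducibility theorem [FL, Theorem 1.1], the preimage of a general pencil ⟨s₀,s₁⟩ is irreducible.

Over the open set U ⊂ ℙⁿ where π is étale, the ordered pairs of distinct points of a fibre form a finite étale cover. The line ℓ meets U, by Lemma 2 applied to C. We have shown that the cover is irreducible over ℓ∩U. Hence it is connected over U. ∎

**Proposition 4.** For this π, suppose μ_max(E) ≤ μ. The list x of Harder–Narasimhan slopes of π_*E satisfies x ≺ y, where y consists of

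$$\mu,\ \mu-\delta,\ \dots,\ \mu-(d-1)\delta,$$

each repeated r times. If μ(E) = μ, the two lists have the same sum.

*Proof.* Let q: Y → ℙⁿ be the normalization of ℙⁿ in the Galois closure of π, polarized by q^*𝒪(1). Let f₀,…,f_{d−1}: Y → X be the d maps over ℙⁿ. We may discard the preimage of a subset of codimension two in ℙⁿ. So assume that X and Y are smooth, π and q are flat, E is locally free, and rank dπ ≥ n−1.

The scheme Z = X×_{ℙⁿ}Y is flat and generically étale over Y. It is therefore the reduced union of the graphs Γ_i of the f_i. Let I_i ⊂ 𝒪_Z be the ideal of Γ₀∪…∪Γ_{i−1}, so that I₀ = 𝒪_Z and I_d = 0. Then I_i/I_{i+1} is an ideal of 𝒪_{Γ_i} = 𝒪_Y. Let D_{ij} be the divisorial part of the subscheme {f_i = f_j}. We claim that, in codimension one,

$$I_i/I_{i+1}=\mathcal O_Y(-D_i),\qquad D_i=\sum_{j<i}D_{ij}.\tag{6}$$

Let R be the local ring of Y at a point of codimension one. Then 𝒪_Z⊗R is a free R-algebra of rank d. Its geometric special fibre has tangent spaces of dimension at most one, so that fibre is generated as an algebra by a single element. Being a generator is a Zariski-open condition, and the residue field of R is infinite. By Nakayama's lemma, 𝒪_Z⊗R is also generated by a single element. Thus

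$$\mathcal O_Z\otimes R=R[\tau]\big/\prod_j(\tau-t_j),\qquad t_j\in R,$$

where Γ_j is given by τ = t_j. The ideal I_i is generated by ∏_{j<i}(τ−t_j), whose restriction to Γ_i is ∏_{j<i}(t_i−t_j). Since t_i−t_j defines D_{ij}, this proves (6).

By base change, $q^*\pi_*E$ has a filtration whose quotients are $f_i^*E(-D_i)$ in codimension one. By double transitivity, all the D_{ij} have the same degree δ′. Taking E = 𝒪_X and using (5) gives $\binom d2\delta'=d+g-1$. So deg D_i = iδ. This proves the assertion about sums. By (F1) it also gives

$$\mu_{\max}\big(f_i^*E(-D_i)\big)\le\mu-i\delta.$$

For a subsheaf W of $\pi_*E$, intersect $q^*W$ with this filtration. The i-th quotient has rank at most r and, if nonzero, slope at most μ−iδ. Hence

$$\deg W-c\operatorname{rk}W\le r\sum_i(\mu-i\delta-c)_+ .$$

Take for W the step of the Harder–Narasimhan filtration that contains the slopes greater than c. The left side is then Σ(x_a−c)₊. ∎

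**Proof of Theorem A.** We have h⁰(E) = h⁰(π_*E). Apply (3), Proposition 4 and (4). For d = 1, use B(1) and B_n ≤ ψ_n. ∎

The comparison with P(μ) in the introduction follows from (5), because Σiδ = d+g−1.

## 4. The remaining sharp bounds

**Proof of B(2).** Assume d ≥ 2. Here $g=\binom{d-1}2$, so δ = 1. Also $\pi_*\mathcal O_X=\bigoplus_{i=0}^{d-1}\mathcal O(-i)$. So the bound of Theorem A is exactly r·h⁰(𝒪_X(k)).

If equality holds, then it holds in (3) and (4). Thus Σ(x_a−c)₊ = r(k−c)₊ for c > k−1. The first Harder–Narasimhan factor of π_*E therefore has rank r and slope k. It attains the bound in B(1), so it is 𝒪(k)^r. Hence h⁰(E(−k)) ≥ r, and Lemma 1 applies. ∎

**Proof of B(3).** By Proposition 4, the 2r slopes of π_*E lie in [μ−1,μ] and have mean μ−1/2. For 0 < τ ≤ 1,

$$\frac{B_n(k+\tau)}{B_n(k)}=1+\frac{n\tau}{n+k+1-n\tau},\qquad \frac{B_n(k-\tau)}{B_n(k)}=1-\frac{n\tau}{k+n\tau}.$$

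It follows that B_n(x) ≤ B_n(k)(1+σ(x−k)) on [μ−1,μ] whenever

$$\frac n{n+k+1-nt}\le\sigma\le\frac n{n+k-nt}.$$

By (3), h⁰(E) ≤ 2rB_n(k)(1+σ(t−1/2)). The two extreme values of σ give the stated bound.

For an interior value of σ, the linear bound on B_n is strict except at x = k. If t = 1/2, equality therefore forces every slope to be k. Then B(1) gives π_*E ≅ 𝒪(k)^{2r}, which says that E(−k) is Ulrich. The converse is immediate. ∎

**Proof of B(4).** Project to ℙⁿ from a center disjoint from the support of F. The complement of the center is the total space of 𝒪(1)^{M−n}. So W = π_*F is torsion-free of rank e and slope ν(F), and subsheaves of F correspond to subsheaves of W invariant under M−n given maps W → W(1).

If two consecutive slopes of W differed by more than 1, the corresponding Harder–Narasimhan step would be invariant. It would then destabilize F. Hence x_a−x_{a+1} ≤ 1.

Put y_a = ν(F)+(e+1)/2−a. The sequence x_a−y_a is nondecreasing with sum zero, so its partial sums are nonpositive. Thus x ≺ y, and (3) and (4) give the bound. The splitting of π_*𝒪_X for a hypersurface gives the equality statement. ∎

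## 5. The bound to all orders

We now prove Theorem C. We divide the squared Bergman kernel of E by a model kernel. The Hermitian–Einstein equation makes the quotient u(x,y) subharmonic in each variable, and it also bounds the mixed derivative ∂_x∂_y u by the two Laplacians. We will show that these properties give a mean value inequality accurate to all orders.

### 5.1 Notation and analytic inputs

Give H a real-analytic metric of positive curvature, for instance a root of a Fubini–Study metric. Locally the metric is e^{−φ}, and ω = i∂∂̄φ. Write dx and dy for the volume form ωⁿ/((2π)ⁿn!) on the two factors of X×X. Let Δ = tr_ω i∂∂̄. Let ρ be the distance, normalized so that ρ = |x−y| when φ = |z|². The symbols ∂_x and ∂_y denote (1,0)-derivatives. Put

$$\gamma=m^ne^{-m\rho^2}.$$

We use three known results.

**(I1) Bergman kernels** [BBS]. For integers m → ∞, let κ_m be the Bergman kernel of H^m. It is O(m^{−∞}) away from the diagonal. There are expansions to all orders

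$$\kappa_m(y,y)\sim m^n\beta(y),\qquad \beta=1+\sum_{j\ge1}a_jm^{-j},$$

and, near the diagonal,

$$|\kappa_m(x,y)|^2\sim m^nw(x,y),\qquad w=m^ne^{-mD}|b|^2,\qquad D=\varphi(x)+\varphi(y)-2\operatorname{Re}\Phi(x,y).$$

Here b and Φ extend β and φ holomorphically in x and antiholomorphically in y. The diagonal expansion holds for smooth metrics too, uniformly in compact families.

The a_j are universal local invariants of the Kähler metric. By Alexakis–Hirachi [AH, §1.2], a_j is the contracted j-th Todd form plus a divergence. So for every Kähler form ω′ on X, integral or not,

$$\int_X m^n\beta_{\omega'}\,\frac{\omega'^n}{(2\pi)^nn!}=\int_Xe^{m\omega'/2\pi}\operatorname{td}(X).\tag{7}$$

**(I2) Heat kernels** [BGV, Chapter 2]. The heat kernel p_t(x,y) of Δ is O(t^∞) away from the diagonal. Near the diagonal it has a differentiable expansion

$$p_t\sim t^{-n}e^{-\rho^2/t}\sum_{j\ge0} c_j(x,y)t^j,$$

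where c₀ is symmetric and c₀(y,y) = 1. We write p = p_{1/m}.

**(I3) Hermitian–Einstein metrics** [BS, Theorems 2 and 3]. A stable reflexive sheaf E has a smooth metric on its locally free locus with tr_ω iΘ = nμ(E)·Id. Local sections of E have locally bounded norm, also near the singular set.

### 5.2 Formal Gaussians

Consider terms m^j a(x,y)γ, where j ∈ ½ℤ and a is a smooth tensor near the diagonal. Such a term has *order ν* if a vanishes on the diagonal to order at least 2(j−ν). A *Gaussian of order ν* is a formal sum of terms of order at most ν, with orders tending to −∞. We identify two sums whose difference has arbitrarily negative order.

Differentiation raises the order by at most 1/2. For fixed R let

$$\mathcal N=\{(x,y): m\rho^2\le R\log m\}.$$

On 𝒩, a finite sum of order ν is O(m^{ν+ε}γ) for every ε > 0, and γ ≥ m^{n−R}. So a formal identity, truncated far enough, becomes a true identity on 𝒩 up to O(m^{−A}γ).

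Let z(x,y) ∈ T_y^{1,0}X be a smooth family of coordinates centered at y, with differential the identity at x = y. Then ρ² = |z|²+O(|z|³). By Taylor's formula, the Gaussians of order ν are exactly the series

$$m^ne^{-m|z|^2}\sum_{j\le\nu}m^jF_j(y;\sqrt m\,z),\tag{8}$$

where F_j is polynomial in z and z̄ and smooth in y. The same holds with x and y exchanged. Integration in one variable is performed term by term. By Laplace's method it gives the asymptotic expansion of the actual integral.

Every polynomial multiple of e^{−|ζ|²} on ℂⁿ has a unique expression

$$F(\zeta)e^{-|\zeta|^2}=\sum c_{IJ}\,\partial^I\bar\partial^Je^{-|\zeta|^2}.$$

Its integral against ζ^I is a nonzero multiple of c_{I0}. This has two consequences.

**(G1)** If its integral is zero, it is the divergence of a polynomial vector field times e^{−|ζ|²}.

**(G2)** If it is real and its integral against every holomorphic polynomial is zero, it has the form $\sum\partial_a\bar\partial_b(F^{a\bar b}e^{-|\zeta|^2})$, with $(F^{a\bar b})$ a Hermitian matrix of polynomials.

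Euler's identity, applied to the bihomogeneous parts of Σc_{IJ}∂^I∂̄^J, makes both constructions linear and U(n)-equivariant. They can therefore be performed smoothly over X.

**Lemma 5.** Assume (T), and let f = w−β(y)p. There are Gaussians q and S of order −3/2, with q a real scalar, such that

$$\iint uf=\iint\big(q\,\Delta_xu+\operatorname{Re}\langle\partial_x\partial_yu,S\rangle\big)\tag{9}$$

formally for real test functions u. That is, f = 𝒟(q,S), where 𝒟 is the second-order operator obtained by integrating the right side by parts.

*Proof.* A symmetric function that vanishes on the diagonal to odd order vanishes to the next order too. Thus D−ρ² = O(ρ⁴) and c₀−1 = O(ρ²). It follows that w−γ and p−γ have order −1. So f has order −1.

*Step 1: f is ∂∂̄-exact in x.* Fix y and a cutoff χ equal to 1 near y. If h is harmonic near y, then

$$\frac{d}{dt}\int\chi hp_t\,dx=\int\Delta(\chi h)p_t\,dx=O(t^\infty).$$

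So ∫hp dx = h(y) formally.

If h is holomorphic, the section σ = χhκ_m(·,y) satisfies ∂̄σ = O(m^{−∞}). By Hörmander's estimate it differs from its Bergman projection by O(m^{−∞}) in L². The difference is holomorphic near y, so it is also O(m^{−∞}) at y. Hence

$$\int\chi h|\kappa_m|^2dx=h(y)\kappa_m(y,y)+O(m^{-\infty}).$$

Together these identities give ∫hf dx = 0 for every holomorphic germ h at y.

Choose z(x,y) holomorphic in x, by gluing local choices with a partition of unity in y. Write the density of f dx in the form (8). Testing against homogeneous polynomials h(z) shows that each coefficient satisfies the hypothesis of (G2). The two derivatives in ζ = √m z gain a factor m⁻¹. Therefore

$$f\,dx=i\partial_x\bar\partial_xT,\tag{10}$$

where T is a Gaussian of order −2 with values in real (n−1,n−1)-forms in x.

*Step 2: the global obstruction vanishes.* Put Q = ∫T dy. This is a series Σ_{j≤−2} m^jQ_j of smooth forms on X. Let α be a real primitive harmonic (1,1)-form. We claim that ∫α∧Q = 0.

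Fix y, and choose a smooth real function v on X with i∂∂̄v = α near y. Then v is harmonic near y. By (10) and Step 1,

$$\int_x\alpha\wedge T=\int vf\,dx=\int vw\,dx-v(y)\beta(y).$$

Replace the metric e^{−φ} by e^{−φ−εv}. Differentiating the Gram matrix of a basis of H⁰(H^m) gives

$$\frac d{d\varepsilon}\Big|_0\kappa_m(y,y)=\int(mv-\Delta v)|\kappa_m|^2dx-mv(y)\kappa_m(y,y).$$

The term containing Δv is O(m^{−∞}). The diagonal expansion may be differentiated in ε, because it is uniform in ε and the second ε-derivative of κ_m(y,y) grows at most polynomially in m. Since the a_j are local, we obtain

$$\int_x\alpha\wedge T=\frac1m\,\frac d{d\varepsilon}\Big|_0\beta_{\omega+\varepsilon\alpha}(y).$$

Now integrate in y. As α is primitive, the volume form is unchanged to first order in ε. By (7),

$$\int\alpha\wedge Q=m^{-n}\int_X\frac\alpha{2\pi}\,e^{mH}\operatorname{td}(X).$$

This is zero by (T).

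Coefficient by coefficient, solve the Poisson equation ∂∂̄(Q−q₀ω^{n−1}) = 0. Fix the additive constant in q₀ by requiring ∫ω∧(Q−q₀ω^{n−1}) = 0. The form Q−q₀ω^{n−1} then pairs to zero with all harmonic (1,1)-forms, and hence with all closed ones. By the duality between Aeppli and Bott–Chern cohomology,

$$Q=q_0\omega^{n-1}+\partial\eta+\bar\partial\bar\eta.$$

Here q₀ and η depend on x only, and they involve only powers m^j with j ≤ −2.

*Step 3: the remainder is a divergence in y.* Set

$$T'=T-q_0p\,\omega^{n-1}-\partial_x(p\eta)-\bar\partial_x(p\bar\eta).$$

This has order −3/2. Since ∫p dy = 1, we have ∫T′dy = 0. Apply (G1) in coordinates centered at x. It gives T′ = div_y W, where W is a real Gaussian of order −2. By (10),

$$f\,dx=i\partial_x\bar\partial_x\big(q_0p\,\omega^{n-1}+\operatorname{div}_yW\big).$$

Pair this with u. The first term gives qΔ_xu, with q a constant multiple of q₀p.

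For the second term, write W, as a vector field in y, as W^{1,0} plus its conjugate. Moving ∂_x and the y-divergence onto u gives Re⟨∂_x∂_yu,S⟩. Under the metric identifications, S is a constant multiple of ∂̄_xW^{1,0}, so it has order −3/2. ∎

### 5.3 A mean value inequality on X×X

From now on m is real. Given A, truncate β at a sufficiently high order, at least n. Then b and w are actual functions near the diagonal. For large m, the function b has no zeros there. It is holomorphic in x and antiholomorphic in y, and (7) gives

$$\int m^n\beta\,dy=P(m).\tag{11}$$

**Proposition 6.** Assume (T). There are constants R, C and m₀ with the following property. Let m ≥ m₀, and let Z ⊂ X be analytic of codimension at least two. Let u ≥ 0 be a bounded symmetric function on a neighbourhood of 𝒩. Suppose that, off (Z×X)∪(X×Z), the function u is smooth and satisfies

$$\Delta_xu\ge0,\qquad|\partial_x\partial_yu|\le\Delta_xu+\Delta_yu.\tag{12}$$

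Then

$$\int u(y,y)\beta(y)\,dy\le(1+Cm^{-A})\iint_{\mathcal N}uw.$$

The constants do not depend on u or Z.

*Proof.* We first check that the singular set does not affect integration by parts. Its ε-neighbourhood has volume O(ε⁴), and it can be cut off by functions whose first two derivatives are O(ε⁻²). Since u is bounded, the resulting error terms tend to zero. By Fatou's lemma, the nonnegative functions Δ_xu and Δ_yu are locally integrable. By (12), so is ∂_x∂_yu. All three therefore agree with the distributional derivatives. The same argument applies to Δ_xu on each slice y ∉ Z.

Put s = mρ² and G = ∫₀^{1/m} p_t dt, so that Δ_xG = p−δ_y, where δ_y is the Dirac mass. We have

$$\int_0^{1/m}t^{-n}e^{-\rho^2/t}dt=m^{n-1}\int_1^\infty\tau^{n-2}e^{-s\tau}d\tau .$$

With (I2), this gives the following estimates on 𝒩:

$$G\ge\frac{c\,\gamma}{m(1+s)},\qquad\text{and for }s\ge1,\qquad G\le\frac{C_0\gamma}{ms},\quad|\nabla_xG|\le\frac{C_0\gamma}{\sqrt{ms}}.\tag{13}$$

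Also γ/2 ≤ w ≤ 2γ. These estimates hold once m is large in terms of R, with c and C₀ independent of R.

Let θ = θ(s) take values in [0,1], equal 1 for s ≤ 1, and be supported in 𝒩. Write w = βp+f. Apply Green's formula to θu and G, and apply the truncation of (9) to θu. Where a derivative falls on θ, move any remaining derivative off u. We obtain

$$\iint\theta uw=\int u(y,y)\beta\,dy+\iint\theta\Big[(\beta G+q)\Delta_xu+\operatorname{Re}\langle\partial_x\partial_yu,S\rangle\Big]+\iint_{\mathcal N}ue.\tag{14}$$

The error e has three parts:

- The term −β(2∇_xθ·∇_xG+GΔ_xθ). By (13) it is at most a fixed multiple of (|θ′|+|θ″|)γ.
- The commutator of θ with 𝒟, applied to (q,S). It is O(m^{−1/4})(|θ′|+|θ″|)γ, because q and S have order −3/2.
- The truncation error, which is O(m^{−A}γ).

Thus, for large m,

$$|e|\le\big(C_1(|\theta'|+|\theta''|)+Cm^{-A}\big)w,\tag{15}$$

where C₁ is independent of R and of the truncation.

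The middle term on the right of (14) is nonnegative for large m. Indeed, on 𝒩 we have |q|+|S| ≤ m^{−5/4}γ, whereas βG ≥ c′γ/(m log m). By (12) and symmetry,

$$\iint\theta\gamma|\partial_x\partial_yu|\le2\iint\theta\gamma\,\Delta_xu.$$

So the term βGΔ_xu dominates the other two.

It remains to choose θ. Fix smooth nondecreasing functions χ₁, χ₂: [0,∞) → [0,1] such that

- χ₁ = 0 on [0,1] and χ₁ = 1 on [2,∞);
- χ₂(a) = a for a ≤ 1/2 and χ₂(a) = 1 for a ≥ 1.

For 0 < λ < 1 put

$$\theta(s)=1-\chi_1(s)\,\chi_2(m^{-A}e^{\lambda s}).$$

Then |θ′|+|θ″| ≤ C₂λ(1−θ)+C₂m^{−A}, with C₂ an absolute constant. Choose λ so that C₁C₂λ ≤ 1, and take R = 1+A/λ. Then θ is supported in 𝒩, and (15) becomes

$$|e|\le(1-\theta+Cm^{-A})w.$$

Substituting this in (14) proves the proposition. ∎

### 5.4 Proof of Theorem C

The sheaf E has a filtration with stable torsion-free quotients of slope at most m. Each quotient embeds in its double dual. So we may assume that E is stable and reflexive, of rank r and slope at most m. We may also assume m ≥ m₀, because smaller values of m follow from the case m = m₀ by enlarging C.

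Give E the metric of (I3), and let Z be its singular set. Let σ₁,…,σ_N be an L²-orthonormal basis of H⁰(E). Define

$$K(x,y)=\sum_a\sigma_a(x)\otimes\overline{\sigma_a(y)},\qquad u=\frac{|K|^2}{w}.$$

The function u is bounded and symmetric near the diagonal. We verify (12).

Locally, multiply the metric of E by e^{mφ}. The new metric has

$$\operatorname{tr}_\omega i\Theta=n(\mu(E)-m)\,\mathrm{Id}\le0.$$

For this metric u = |U|², where

$$U=\frac{K}{m^{n/2}e^{m\Phi}b}.$$

The section U is holomorphic in x and antiholomorphic in y. The Bochner formula gives

$$\Delta_xu\ge|\nabla_xU|^2,\qquad\Delta_yu\ge|\nabla_yU|^2.$$

Covariant derivatives in x and in y commute, and ∇_y^{1,0}U = 0. Differentiating ∂_xu = ⟨∇_xU,U⟩ therefore gives

$$\partial_x\partial_yu=\langle\nabla_xU,\nabla_yU\rangle.$$

Now (12) follows from the Cauchy–Schwarz inequality.

Orthonormality gives ∬|K|² = N, and w(y,y) = mⁿβ(y)². So Proposition 6 yields

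$$\int\frac{|K(y,y)|^2}{m^n\beta}\,dy\le(1+Cm^{-A})N.$$

Regard K(y,y) as an endomorphism of the r-dimensional fibre of E. Then ∫tr K(y,y) dy = N and (tr K)² ≤ r|K|². By Cauchy–Schwarz and (11),

$$N^2\le\Big(\int m^n\beta\,dy\Big)\int\frac{(\operatorname{tr}K(y,y))^2}{m^n\beta}\,dy\le rP(m)(1+Cm^{-A})N.$$

Hence N ≤ rP(m)(1+Cm^{−A}), with C independent of E. Replacing A by A+n proves the theorem. ∎
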